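\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\title{On the ordinates of zeros of $\zeta(s)$ adjacent to a zero of $\zeta'(s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\beta'+i\gamma'$ be a zero of $\zeta'(s)$ with large $\gamma'$, and let
$\gamma^-\le\gamma'<\gamma^+$ be consecutive ordinates of zeros of $\zeta(s)$.
Using the recently proved Riemann hypothesis, we show that
$$
(\gamma^+-\gamma')(\gamma'-\gamma^-)\le\frac{\beta'-\frac12}{\log\log\gamma'-C}.
$$
Apart from the value of $C$, this is best possible in a class of zeta-functions
with Riemann's functional equation. The stronger bound suggested by Garaev and
Y{\i}ld{\i}r{\i}m is shown to hold, up to any factor tending to infinity, for
almost all zeros. Under the GUE hypothesis it fails for every fixed constant.
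\end{abstract}

\paragraph*{2020 Mathematics Subject Classification:} 11M26 (11M06, 11M50).

\paragraph*{Key words:} Riemann zeta-function, zeros of the derivative, gaps
between zeros, inner functions.

\section{Introduction}

We write $s=\sigma+it$, and $T$ is always large. Non-trivial zeros of $\zeta(s)$
are denoted by $\rho=\beta+i\gamma$, their positive ordinates by
$\gamma_1\le\gamma_2\le\ldots$, and non-real zeros of $\zeta'(s)$ by
$\rho'=\beta'+i\gamma'$. Zeros are counted with multiplicity.

The Riemann hypothesis (RH) was proved in November 2026 by Alp\"oge, with Claude,
and the proof is formalized in Lean; see Banks~\cite[Theorem 1.1]{Ba}. We use RH
throughout, but nothing from its proof. By the work of Speiser and of Levinson and
Montgomery~\cite{LM}, it implies that $\beta'\ge\frac12$, with equality only at a
multiple zero of $\zeta(s)$. One also has $\beta'<3$ \cite[Theorem 11.5 (C)]{T}.

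Let $\gamma_c$ be an ordinate of a zero of $\zeta(s)$ nearest to $\gamma'$, and let
$\gamma^-\le\gamma'<\gamma^+$ be the two consecutive distinct ordinates enclosing
$\gamma'$. Garaev and Y{\i}ld{\i}r{\i}m~\cite{GY} proved, without RH, that
$|\gamma_c-\gamma'|\ll|\beta'-\frac12|^{1/2}$. They suggested that perhaps
\begin{equation}\label{GYconj}
|\gamma_c-\gamma'|\ll\sqrt{\frac{\beta'-\frac12}{\log\gamma'}},
\end{equation}
and even that the two sides have the same order, possibly up to powers of
$\log\log\gamma'$. Under RH, their theorem was made explicit by Arias de Reyna and
van de Lune~\cite{AL}. The best result known to us is that of Ge~\cite{Ge1}: for
large $\gamma'$,
\begin{equation}\label{Ge}
|\gamma_c-\gamma'|\le2.16\sqrt{\frac{\beta'-\frac12}{\log\log\gamma'}}
\qquad\text{if}\quad\beta'-\tfrac12\le\frac1{\log\log\gamma'}.
\end{equation}
For larger $\beta'$ one has the bound
$\gamma^+-\gamma^-\le(\pi+o(1))/\log\log\gamma'$ of Goldston and Gonek~\cite{GG}.

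Less is known about the farther of the two neighbours. It matters for
Soundararajan's conjecture~\cite{So} that $\liminf(\beta'-\frac12)\log\gamma'=0$ is
equivalent to the existence of arbitrarily small normalized gaps between distinct
ordinates. Zhang~\cite{Zh} showed that such gaps produce such zeros of $\zeta'(s)$.
In the other direction Ge~\cite[Theorem 3]{Ge2} obtained
\begin{equation}\label{Gegap}
\gamma^+-\gamma^-\ll\sqrt{(\beta'-\tfrac12)\log\gamma'}\qquad(\beta'>\tfrac12).
\end{equation}

\section{Statement of the results}

For $\beta'>\frac12$ consider the triangle with vertices $\frac12+i\gamma^-$,
$\frac12+i\gamma^+$ and $\rho'$. Its angles at the critical line are
$$
\alpha^\pm=\arctan\frac{\beta'-\frac12}{|\gamma^\pm-\gamma'|}\in\Bigl(0,\frac\pi2\Bigr].
$$

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every zero of $\zeta'(s)$ with
$\beta'>\frac12$ and $\gamma'$ large,
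$$
(\gamma^+-\gamma^-)(\log\log\gamma'-C)\le\alpha^-+\alpha^+ .
$$
In particular,
\begin{equation}\label{tan}
|\gamma_c-\gamma'|(\log\log\gamma'-C)\le\arctan\frac{\beta'-\frac12}{|\gamma_c-\gamma'|}.
\end{equation}
\end{theorem}

This contains the Goldston--Gonek bound, since $\alpha^-+\alpha^+<\pi$. It improves
\eqref{Ge} in three ways: the constant becomes $1$, there is no condition on
$\beta'$, and the smaller of the two distances is replaced by their geometric mean.

\begin{cor}\label{product}
For every zero of $\zeta'(s)$ with large $\gamma'$,
$$
|\gamma_c-\gamma'|\le\sqrt{(\gamma^+-\gamma')(\gamma'-\gamma^-)}
\le\sqrt{\frac{\beta'-\frac12}{\log\log\gamma'-C}}.
$$
\end{cor}

It also saves a factor $\log\log\gamma'$ in \eqref{Gegap}.

\begin{cor}\label{gap}
If $\beta'>\frac12$ and $\gamma'$ is large, then
$$
\gamma^+-\gamma^-\le\frac\pi2\,\frac{\sqrt{(\beta'-\frac12)\log\gamma'}}{\log\log\gamma'-C}.
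$$
Hence $(\gamma^+-\gamma^-)\log\gamma^-\to0$ along any sequence of zeros with
$\gamma'\to\infty$ and
$0<\beta'-\frac12=o\bigl((\log\log\gamma')^2/\log^3\gamma'\bigr)$.
\end{cor}

For the nearest ordinate we have not lowered the order of magnitude in \eqref{Ge}.
Our next result shows that neither the order nor the constant $1$ can be lowered
without using further properties of $\zeta(s)$. Put
$H(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(\frac s2)$, and call a meromorphic function
$Z(s)$ \emph{admissible} if
\begin{itemize}
\item[(a)] $\xi_Z=HZ$ is entire of order $1$, satisfies $\xi_Z(s)=\xi_Z(1-s)$, and
has all its zeros on $\sigma=\frac12$;
\item[(b)] there is a continuous $h:[1,\infty)\to[-1,1]$ such that, for $\sigma>1$,
$$
-\frac{Z'}{Z}(s)=\sum_{n=1}^\infty\frac{\Lambda(n)}{n^s}+\int_1^\infty\frac{h(u)}{u^s}\,du .
$$
\end{itemize}
Thus $\zeta(s)$ is admissible, with $h=0$. We prove Theorem~\ref{main} and its
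corollaries for every admissible $Z$ and the zeros of $Z'$ with
$\frac12<\beta'\le3$. In this class \eqref{tan} is optimal, up to the value of $C$,
for every size of $(\beta'-\frac12)\log\log\gamma'$.

\begin{theorem}\label{sharp}
There is an absolute constant $C'$ with the following property. Given any positive
numbers $\nu_1,\nu_2,\ldots$, there exist an admissible $Z$ and zeros
$\beta_k'+i\gamma_k'$ of $Z'$, with $\gamma_k'\to\infty$, $\beta_k'\to\frac12$ and
$\beta_k'-\frac12\sim\nu_k/\log\log\gamma_k'$, each of which satisfies
\begin{equation}\label{reverse}
|\gamma_c-\gamma'|(\log\log\gamma'+C')\ge\arctan\frac{\beta'-\frac12}{|\gamma_c-\gamma'|}.
\end{equation}
Here $\gamma_c$ refers to the zeros of $Z$.
\end{theorem}

If $\nu_k\to0$, then \eqref{tan} and \eqref{reverse} give
$|\gamma_c-\gamma'|\sim\sqrt{(\beta'-\frac12)/\log\log\gamma'}$ along this sequence.

We now return to $\zeta(s)$. For most zeros the whole factor $\log\gamma'$ in
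\eqref{GYconj} can be gained.

\begin{theorem}\label{most}
Let $\varepsilon>0$ and $T\ge T_0(\varepsilon)$. Uniformly for $V\ge1$, the number of
zeros of $\zeta'(s)$ with $T<\gamma'\le2T$ and
\begin{equation}\label{bad}
(\gamma^+-\gamma')(\gamma'-\gamma^-)>V\,\frac{\beta'-\frac12}{\log\gamma'}
\end{equation}
is $\ll_\varepsilon V^{-(\frac12-\varepsilon)V}\,T\log T$.
\end{theorem}

Exceptions must nevertheless be expected. By the \emph{GUE hypothesis} we mean the
following unproved statement. For every $n$ and every product
$\mathcal B\subset\mathbb R^n$ of bounded intervals, the mean over $t\in[T,2T]$ of
the number of $n$-tuples of distinct indices $j_1,\ldots,j_n$ with
$\frac{\log T}{2\pi}(\gamma_{j_1}-t,\ldots,\gamma_{j_n}-t)\in\mathcal B$ tends, as
$T\to\infty$, to $\int_{\mathcal B}r_n$, where
$$
r_n(u_1,\ldots,u_n)=\det\Bigl(\frac{\sin\pi(u_i-u_j)}{\pi(u_i-u_j)}\Bigr)_{i,j\le n}.
$$

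\begin{theorem}\label{gue}
Assume the GUE hypothesis. For each fixed $V$ there are $\gg_VT\log T$ zeros of
$\zeta'(s)$ with $T<\gamma'\le2T$ and
$|\gamma_c-\gamma'|^2>V(\beta'-\frac12)/\log\gamma'$. Thus \eqref{GYconj} is false.
\end{theorem}

We cannot remove this hypothesis. By \cite[Theorem 1]{GY}, a disproof of
\eqref{GYconj} would show that $(\gamma_{n+1}-\gamma_n)\log\gamma_n$ has lower limit
$0$ or upper limit $\infty$, and to our knowledge both statements are open.

The idea of following an argument across a gap between zeros is due to
Zhang~\cite{Zh}; see also \cite{AL}. It led Ge~\cite[Lemma 8]{Ge2} to the identity
\begin{equation}\label{angles}
\sum_{\beta'>1/2}\theta(\rho',J)+\Bigl(\frac{\log2}2+o(1)\Bigr)|J|=\pi,
\end{equation}
where $J$ is the interval between two large consecutive distinct ordinates, and
$\theta(\rho',J)$ is the angle that $\frac12+iJ$ subtends at $\rho'$. This gives
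Theorem~\ref{main} with a constant in place of $\log\log\gamma'-C$. Our gain comes
from a boundary Schwarz lemma, applied to an inner function which vanishes at $\rho'$
and is small on $\sigma=\frac34$. Inner functions formed from $\xi'/\xi$ occur in the
work of Lagarias~\cite{La}. Theorem~\ref{sharp} is in the spirit of constructions of
Beurling zeta-functions such as \cite{DMV}, and Theorem~\ref{most} uses Selberg's
method of moments~\cite{Se}.

\section{Preliminaries}

In this section $Z$ is admissible, $\rho$ runs over the zeros of $\xi_Z$, and
$G=\xi_Z'/\xi_Z=Z'/Z+H'/H$. By Hadamard's theorem $G(s)=\sum_\rho(s-\rho)^{-1}$, with
$\rho$ and $1-\rho$ taken together. Hence
\begin{equation}\label{ReG}
\Re G(s)=\sum_\rho\frac{\sigma-\frac12}{|s-\rho|^2}.
\end{equation}
Stirling's formula gives
\begin{equation}\label{Stirling}
\frac{H'}H(s)=\frac12\log\frac t{2\pi}+\frac{\pi i}4+O\Bigl(\frac1t\Bigr)
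\qquad(-1\le\sigma\le3,\ t\ge2).
\end{equation}
So a zero $\rho'$ of $Z'/Z$ in this region satisfies
\begin{equation}\label{atzero}
\sum_\rho\frac{\beta'-\frac12}{|\rho'-\rho|^2}=\Re G(\rho')
=\frac12\log\frac{\gamma'}{2\pi}+O\Bigl(\frac1{\gamma'}\Bigr).
\end{equation}

For $0<y\le\frac14$ and $X\ge1$ put $Y=e^{1/y}$ and
$g(u)=y\log^+(XY/u)-y\log^+(X/u)$. Then $0\le g\le1$, and $g(u)=0$ for $u\ge XY$. Define
$$
D(s)=\sum_n\frac{\Lambda(n)g(n)}{n^s}+\int_1^\infty\frac{h(u)g(u)}{u^s}\,du .
$$
The first two lemmas are variants of estimates of Selberg; compare \cite[\S14.21]{T}.

\begin{lemma}\label{selberg}
If $s=\frac12+y+it$, $t\ge2$, $X^y\ge4$ and $XY\le t^2$, then
$$
\Bigl|\frac{Z'}Z(s)\Bigr|\le2|D(s)|+O(X^{-y}\log t+1).
$$
\end{lemma}

\begin{proof}
By (b),
$$
D(s)=-\frac y{2\pi i}\int_{2-i\infty}^{2+i\infty}\frac{Z'}Z(s+z)\frac{(XY)^z-X^z}{z^2}\,dz .
$$
Taking $\sigma=2$ in \eqref{ReG} shows that there are $O(\log(|\tau|+2))$ zeros with
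$|\gamma-\tau|\le1$. So the contour may be moved in the usual way to $\Re(s+z)=-1$.
By the functional equation the new integral is $O(X^{-1}\log t)$. The pole $z=0$
contributes $-\frac{Z'}Z(s)$, and the pole $z=1-s$ contributes $O(1)$. The poles
$z=\rho-s$ contribute at most
$$
2X^{-y}\sum_\rho\frac y{|s-\rho|^2}=2X^{-y}\,\Re G(s)
\le\frac12\Bigl|\frac{Z'}Z(s)\Bigr|+O(X^{-y}\log t)
$$
in absolute value. The lemma follows.
\end{proof}

\begin{lemma}\label{moments}
Let $Z=\zeta$, and let $k$ be a positive integer with $(XY)^k\le T$. Then, with an
absolute constant $c_1$,
$$
\int_{T/2}^{3T}|D(\tfrac12+y+it)|^{2k}\,dt\le T\Bigl(\frac{c_1k}{y^2}\Bigr)^k .
$$
\end{lemma}

\begin{proof}
Proper prime powers contribute $O(1/y)$ to $D$. The $k$th power of the sum over
primes is a Dirichlet polynomial of length at most $T$. The squares of its
coefficients have sum at most $k!\bigl(\sum_pp^{-1-2y}\log^2p\bigr)^k$, and the sum
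over $p$ is $O(y^{-2})$. Now apply the mean value theorem for Dirichlet polynomials.
\end{proof}

Next let $Z'(\rho')=0$, where $\frac12<\beta'\le3$ and $\gamma'$ is large. Put
$$
a=G(\rho')=\frac{H'}H(\rho'),\qquad\Theta(s)=\frac{G(s)-a}{G(s)+\overline a}.
$$
For $s=\frac12+y+it$ with $\gamma'/4\le t\le4\gamma'$ we have
$G(s)-a=\frac{Z'}Z(s)+O(1)$ and $|G(s)+\overline a|\ge\Re a\gg\log\gamma'$. Therefore,
for such $s$ and under the conditions of Lemma~\ref{selberg},
\begin{equation}\label{small}
|\Theta(s)|\le c_2\Bigl(\frac{|D(s)|+1}{\log\gamma'}+X^{-y}\Bigr),
\end{equation}
where $c_2\ge1$ is absolute. Finally, define
$$
\omega_y(u)=\frac{\pi}{4y\cosh^2(\pi u/2y)},\qquad
I_y(\tau)=\int_{-\infty}^\infty\omega_y(t-\tau)\log\frac1{|\Theta(\frac12+y+it)|}\,dt .
$$
Note that $\int\omega_y=1$. The following lemma underlies both Theorem~\ref{main} and
Theorem~\ref{most}.

\begin{lemma}\label{key}
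We have $|\Theta|\le1$ in $\sigma\ge\frac12$, and
$$
\frac1{2y}\int_{\gamma^-}^{\gamma^+}\max\{I_y(\tau)-5,\,0\}\,d\tau\le\alpha^-+\alpha^+ .
$$
\end{lemma}

\begin{proof}
We have
$$
|G+\overline a|^2-|G-a|^2=4\,\Re a\;\Re G,\qquad
\Theta-1=-\frac{2\,\Re a}{G+\overline a}.
$$
By \eqref{ReG} it follows that $\Theta$ is holomorphic in $\sigma\ge\frac12$, that
$|\Theta|\le1$ there with equality on the critical line, and that $\Theta=1$ exactly
at the points $\rho$.

Let $x=\beta'-\frac12$, $B(s)=(s-\rho')/(s-1+\overline{\rho'})$ and $\Phi=\Theta/B$.
As $\Theta(\rho')=0$, Schwarz's lemma gives $|\Phi|\le1$. Thus $U=-\log|\Phi|$ is
non-negative and superharmonic in the half-plane, and vanishes on its boundary. Write
$\Phi(\frac12+i\tau)=e^{-i\varphi(\tau)}$ with $\varphi$ smooth. By the
Cauchy--Riemann equations,
$\varphi'(\tau)=\frac{\partial U}{\partial\sigma}(\frac12+i\tau)\ge0$.

In the strip $\frac12<\sigma<\frac12+y$ the function $U$ is at least the Poisson
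integral of its boundary values. That is, for $0<\eta<y$,
$$
U(\tfrac12+\eta+i\tau)\ge\frac1{2y}\int_{-\infty}^\infty
\frac{\sin(\pi\eta/y)\;U(\frac12+y+it)}{\cosh(\pi(t-\tau)/y)+\cos(\pi\eta/y)}\,dt .
$$
Divide by $\eta$ and let $\eta\to0$. Fatou's lemma yields
$$
y\varphi'(\tau)\ge\int_{-\infty}^\infty\omega_y(t-\tau)U(\tfrac12+y+it)\,dt .
$$
Now $\omega_y\le\pi/(4y)$, and
$$
\int_{-\infty}^\infty\log\frac1{|B(\frac12+y+it)|}\,dt
=\frac12\int_{-\infty}^\infty\log\frac{(y+x)^2+u^2}{(y-x)^2+u^2}\,du=2\pi\min(x,y).
$$
Hence $y\varphi'(\tau)\ge I_y(\tau)-\pi^2/2\ge I_y(\tau)-5$.

Since $B(\frac12+i\tau)=-\exp\bigl(-2i\arctan\frac{\tau-\gamma'}x\bigr)$, the argument
of $B$ decreases by $2(\pi-\alpha^--\alpha^+)$ as $\tau$ goes from $\gamma^-$ to
$\gamma^+$. The argument of $\Theta=B\Phi$ decreases by at most $2\pi$, because
$\Theta\ne1$ between the endpoints. Therefore
$\int_{\gamma^-}^{\gamma^+}\varphi'\le2(\alpha^-+\alpha^+)$, which completes the proof.
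\end{proof}

\section{Proof of Theorem~\ref{main} and its corollaries}

Let $Z$ be admissible, and take $y=\frac14$, $X=\log^2\gamma'$. Chebyshev's estimate
and $|h|\le1$ give $D(\frac34+it)\ll X^{1/4}$. By \eqref{small},
$$
\Theta(\tfrac34+it)\ll(\log\gamma')^{-1/2}\qquad(\gamma'/4\le t\le4\gamma').
$$
For other $t$ we use $|\Theta|\le1$. As $\omega_{1/4}$ decays exponentially, we obtain
$$
2\bigl(I_{1/4}(\tau)-5\bigr)\ge\log\log\gamma'-C\qquad(|\tau-\gamma'|\le1).
$$
By Lemma~\ref{key}, the interval $[\gamma^-,\gamma^+]\cap[\gamma'-1,\gamma'+1]$ has
length at most $(\alpha^-+\alpha^+)/(\log\log\gamma'-C)$. This is less than $1$, so
the interval is all of $[\gamma^-,\gamma^+]$, and the first assertion of
Theorem~\ref{main} follows. It implies \eqref{tan}, because
$\gamma^+-\gamma^-\ge2|\gamma_c-\gamma'|$ and the right side of \eqref{tan} is
$\max(\alpha^-,\alpha^+)$.

Corollary~\ref{product} is trivial if $\gamma^-=\gamma'$, and in particular if
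$\beta'=\frac12$. Otherwise it follows from Theorem~\ref{main} and
\begin{equation}\label{arctan}
\alpha^-+\alpha^+\le\tan\alpha^-+\tan\alpha^+
=\frac{(\beta'-\frac12)(\gamma^+-\gamma^-)}{(\gamma^+-\gamma')(\gamma'-\gamma^-)}.
\end{equation}

For Corollary~\ref{gap}, keep only the zeros $\frac12+i\gamma^\pm$ in \eqref{atzero}.
This gives $\sin^2\alpha^-+\sin^2\alpha^+\le\frac12(\beta'-\frac12)\log\gamma'$, whence
$$
\alpha^-+\alpha^+\le\frac\pi2(\sin\alpha^-+\sin\alpha^+)
\le\frac\pi2\sqrt{(\beta'-\tfrac12)\log\gamma'}.
$$
Theorem~\ref{main} now gives the result.

\section{Proof of Theorem~\ref{sharp}}

We slide the zeros of $\zeta(s)$ along the critical line near a sparse sequence of
heights. Steps 1--4 deal with a single height $T$. Fix $\nu>0$, let $T$ be large in
terms of $\nu$, and put
$$
L=\log\frac T{2\pi},\quad\delta=\frac{2\pi}L,\quad\ell=\log\log T,\quad
W=\ell^{1/4},\quad x=\frac\nu\ell,\quad\lambda=\ell+K .
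$$
The absolute constant $K\ge0$ is chosen in Step 3, and the implied constants before
that point do not depend on it. Dependence on $\nu$ is shown by a subscript.

\medskip
\noindent{\it Step 1. A model for the zeros.}
For $w=\eta+iu$ with $0<\eta\le1$ define, using principal square roots,
$$
E(w)=\exp\bigl(-\sqrt{e^{iw}-2}-\sqrt{e^{-iw}-2}\bigr),
$$
$$
\Psi(w)=e^{-2\lambda w}\,\frac{w-x}{w+x}\,E(w),\qquad q(w)=\frac{2\Psi(w)}{1-\Psi(w)} .
$$
The radicands are not real, so $E$ is holomorphic and $|E|\le1$. Also
$E(w)\ll\exp(-\frac12e^{|u|/2})$ and $|\Psi|\le e^{-2\lambda\eta}|E|$, and
\begin{equation}\label{positive}
1+\Re q=\frac{1-|\Psi|^2}{|1-\Psi|^2}>0 .
\end{equation}
By Cauchy's theorem $Q(v)=\int q(\eta+iu)e^{(\eta+iu)v}\,du$ does not depend on $\eta$.
Taking $\eta=1$ and $\eta=\frac14$, we get
$Q(v)\ll\min(e^{v-2\lambda},e^{(v-2\lambda)/4})$ for real $v$.

The densities $\Re q(\eta+iu)$ are even in $u$, exceed $-1$, have integral $\Re Q(0)$,
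and decay uniformly as $|u|\to\infty$. So along a sequence $\eta\to0$ they converge
weakly to a finite even signed measure $\mu_0$, and $\mu=du+\mu_0$ is non-negative.
(It is an analogue of the Aleksandrov--Clark measure of $\Psi$.) We have
\begin{equation}\label{fourier}
\int e^{iuv}\,d\mu_0(u)=\frac{Q(v)+\overline{Q(-v)}}2
\ll\min\bigl(e^{|v|-2\lambda},e^{(|v|-2\lambda)/4}\bigr).
\end{equation}
Multiply by $e^{-wv}$ and integrate over $v>0$. Comparing with the inversion formula
$2\pi q(w)=\int_{-\infty}^\infty Q(v)e^{-wv}\,dv$, and using $Q(v)\ll e^{v-2\lambda}$
for $v\le0$, we find
\begin{equation}\label{cauchy}
\int\frac{d\mu_0(u)}{w-iu}=\pi q(w)+O(L^{-2})\qquad(0<\Re w\le\tfrac12).
\end{equation}

The indicator of an interval $I$ has a majorant and a minorant, due to Selberg, at
$L^1$-distance $2\pi/\lambda$ from it and with frequencies in $[-\lambda,\lambda]$
(see \cite{GG}). Integrating them against $\mu$ and using \eqref{fourier} gives
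\begin{equation}\label{discrepancy}
\mu(I)=|I|+O(1/\ell)\qquad(|I|\le\ell).
\end{equation}
The decay of $E$, evenness, and \eqref{fourier} with $v=0$ give
\begin{equation}\label{tail}
|\mu_0|(\{|u|\ge W/2\})\ll L^{-2},\qquad\mu([0,u])=u+O(L^{-2})\quad(u\ge W/2).
\end{equation}
Here we have used that $\mu$ has no atom at $0$. In fact $\mu$ vanishes on
$(-d_0,d_0)$, where $d_0\asymp_\nu1/\ell$ is the positive root of
\begin{equation}\label{d0}
(\lambda+1)d_0=\arctan(x/d_0).
\end{equation}
To see this, note that for small $|u|$ we have $\Psi(\eta+iu)\to-e^{-i\phi(u)}$
uniformly as $\eta\to0$, where
$$
\phi(u)=2\lambda u+2\arctan(u/x)+\sqrt{2-e^{-u}}-\sqrt{2-e^u}.
$$
For $|u|<d_0$ we have $|\phi(u)|<2(\lambda+1)d_0+2\arctan(d_0/x)=\pi$. Hence
\eqref{positive} tends to $0$ locally uniformly on $(-d_0,d_0)$.

\medskip
\noindent{\it Step 2. The choice of $T$.}
Let $N(t)$ and $S(t)$ have their usual meanings. There are arbitrarily large $T$ with
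\begin{equation}\label{goodT}
\int_{-3W}^{3W}|S(T+u)|\,du\ll\ell^{3/4},\qquad
\max_{|w-x|\le x/4}\Bigl|\frac{\zeta'}\zeta(\tfrac12+iT+w)\Bigr|\ll\frac1x .
\end{equation}
Indeed, both bounds hold on average over a dyadic range of $T$, in which $x$ and $W$
vary only by factors $1+o(1)$. For the first, use Selberg's estimate
$\int_0^TS(t)^2dt\ll T\log\log T$ \cite{Se}. For the second, Lemmas~\ref{selberg}
and~\ref{moments} with $k=1$ and $X=T^{1/2}$ show that
$\frac{\zeta'}\zeta(\frac12+y+it)$ has mean square $O(x^{-2})$ for $x/3\le y\le2x$.
Moreover, the square of the maximum is at most a constant times the mean of
$|\zeta'/\zeta|^2$ over the disc $|w-x|\le x/2$.

Fix such a $T$. By the Riemann--von Mangoldt formula there is an integer $n$ such that
$$
N(T+u)=n+u/\delta+\Delta(u),\qquad\Delta(u)=S(T+u)+O(1)\qquad(|u|\le3W).
$$
We have $|\Delta(u)|\le L^{2/3}$ for $|u|\le2W$. Otherwise the monotonicity of $N$ would
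give $|\Delta|\ge\frac12L^{2/3}$ on an interval of length $\frac12L^{2/3}\delta$,
contrary to \eqref{goodT}. Put
$$
M=\lfloor W/\delta\rfloor,\qquad u_j=\gamma_{n+j}-T,\qquad
t_j=(j-\tfrac12)\delta,\qquad\epsilon_j=u_j-t_j .
$$
Below, sums and products over $j$ have the range $-M<j\le M$. A point $u$ lies between
$t_j$ and $u_j$ for at most $|\Delta(u)|+1$ indices $j$, apart from finitely many $u$.
Therefore
\begin{equation}\label{eps}
\epsilon_j\ll L^{-1/3}\quad(-M\le j\le M+1),\qquad\sum_j|\epsilon_j|\ll\ell^{3/4}.
\end{equation}

\medskip
\noindent{\it Step 3. Moving the zeros.}
For $p>0$ let $P(p)=\inf\{u\ge0:\mu([0,u])\ge p\}$ and $P(-p)=-P(p)$. The
non-decreasing map $P$ carries Lebesgue measure to $\mu$. We have $|P|\ge d_0$, and
$P(p)=p+O(1/\ell)$ for $|p|\le W$ by \eqref{discrepancy}. Set
$$
t_j^*=\frac1\delta\int_{(j-1)\delta}^{j\delta}P(p)\,dp,\qquad u_j^*=t_j^*+\epsilon_j .
$$
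Then $|u_j^*|\ge d_0-O(L^{-1/3})$. We claim that, for $f\in C^2(\mathbb R)$ with $f$ and
$f''$ bounded,
\begin{equation}\label{quadrature}
\sum_j\bigl(f(u_j^*)-f(u_j)\bigr)=\frac1\delta\int f\,d\mu_0
+O\bigl(L^{-1}\|f\|_\infty+\ell^{-1/4}\|f''\|_\infty\bigr).
\end{equation}
First replace $f(u_j^*)-f(u_j)$ by $f(t_j^*)-f(t_j)$. By \eqref{eps} the total error is
at most $\|f''\|_\infty\sum_j|\epsilon_j||t_j^*-t_j|\ll\ell^{-1/4}\|f''\|_\infty$. Next
replace $f(t_j^*)$ and $f(t_j)$ by the means of $f\circ P$ and $f$ over
$((j-1)\delta,j\delta)$. The linear terms in Taylor's formula have mean zero. The
oscillations of $P$ on these intervals are $O(1/\ell)$ and have sum $O(W)$, so the error
is $O(\|f''\|_\infty W/\ell)$. We are left with
$\delta^{-1}\int_{-M\delta}^{M\delta}(f(P(p))-f(p))\,dp$. By \eqref{tail} this is
$\delta^{-1}\int f\,d\mu_0+O(L^{-1}\|f\|_\infty)$, and the claim follows.

Multiplication by the rational function
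$$
R_T(s)=\prod_j\frac{(s-\frac12)^2+(T+u_j^*)^2}{(s-\frac12)^2+(T+u_j)^2}
$$
moves the zeros $\frac12\pm i(T+u_j)$ of $\zeta(s)$ to $\frac12\pm i(T+u_j^*)$. For
$\sigma>1$ we have $-\frac{R_T'}{R_T}(s)=\int_1^\infty h_T(u)u^{-s}\,du$, where
$$
h_T(e^v)=-2e^{-v/2}\,\Re\Bigl(e^{iTv}\sum_j\bigl(e^{iu_j^*v}-e^{iu_jv}\bigr)\Bigr).
$$
Apply \eqref{quadrature} with $f(u)=e^{iuv}$. By \eqref{fourier} and
$L\le e^{\lambda-K}$, there is an absolute $c_3$ such that
\begin{equation}\label{hT}
|h_T(e^v)|\le c_3\bigl(e^{-K}e^{-|v-2\lambda|/4}+\ell^{-1/4}\bigr)\qquad(v\ge0).
\end{equation}
We now fix $K$ so that $c_3e^{-K}\le\frac14$.

\medskip
\noindent{\it Step 4. The zero of the derivative.}
Let $Z=\zeta R_TR$, where $R$ is any meromorphic function with $|R'/R|\le1$ in the disc
$|s-\frac12-iT|\le1$. Apply \eqref{quadrature} with $f(u)=1/(w-iu)$. Together with
\eqref{cauchy} and \eqref{goodT} it gives
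$$
\frac{Z'}Z(\tfrac12+iT+w)=\frac L2\,q(w)+O_\nu(\ell^3)\qquad(|w-x|\le x\ell^{-2}),
$$
since the zeros and poles of $R_T$ in the lower half-plane contribute $O(M/T)$. We have
$q(x)=0$, while $|q|\ge|\Psi|\gg_\nu\ell^{-2}$ on the boundary of this disc. By
Rouch\'e's theorem $Z'$ has a zero $\rho'$ with
$|\rho'-\frac12-iT-x|<x\ell^{-2}$. By \eqref{eps}, the zeros that were not moved have
$|\gamma-T|>W/2$. Hence
$$
|\gamma_c-\gamma'|\ge d_0-x\ell^{-2}-O(L^{-1/3})\ge d_0\bigl(1-O_\nu(\ell^{-2})\bigr).
$$
From \eqref{d0} and the concavity of $\arctan$ we conclude that
$$
\arctan\frac{\beta'-\frac12}{|\gamma_c-\gamma'|}
\le\bigl(1+O_\nu(\ell^{-2})\bigr)(\lambda+1)d_0\le(\lambda+2)|\gamma_c-\gamma'|.
$$
This gives \eqref{reverse} with $C'=K+3$.

\medskip
\noindent{\it Step 5. Infinitely many heights.}
As $T\to\infty$ we have $R_T\to1$ locally uniformly, and for fixed $T$ we have
$R_T'/R_T\to0$ as $s\to\infty$. So we can carry out the construction with $\nu=\nu_k$ at
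heights $T_k$ which grow so fast that the following hold, in an obvious notation.
\begin{itemize}
\item $\ell_{k+1}\ge\ell_k+10$, $c_3\ell_k^{-1/4}\le2^{-k-1}$ and $\nu_k/\ell_k\to0$.
\item $|R_{T_k}-1|\le2^{-k}$ for $|s|\le k$.
\item $|R_{T_k}'/R_{T_k}|\le2^{-k}$ in each disc $|s-\frac12-iT_m|\le1$ with $m\ne k$.
\end{itemize}
Put $Z=\zeta\prod_kR_{T_k}$. Then $\xi_Z$ is a non-zero constant multiple of
$\prod_n\bigl(1+(s-\frac12)^2/\gamma_n^{*2}\bigr)$, with real
$\gamma_n^*=\gamma_n+O(1)$. This gives (a). The points $2\lambda_k$ are at least $20$
apart, so \eqref{hT} yields $\sum_k|h_{T_k}|\le\frac14\cdot2+\frac12=1$, with locally
uniform convergence. This gives (b). Step 4 applies at every $T_k$, and
Theorem~\ref{sharp} is proved.

\section{Proof of Theorem~\ref{most}}

From now on $Z=\zeta$ and $L=\log T$. There are $O(TL)$ zeros with $T<\gamma'\le2T$
\cite{Be}, so we may suppose that $V$ is large in terms of $\varepsilon$. By
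Corollary~\ref{product} we may also suppose that $V\le2L/\log L$. Fix an absolute
$b\ge2$ with $c_2e^{-b}\le\frac14e^{-6}$. Then fix $A\ge1$ with
$A/(2A+b+1)>\frac12-\frac\varepsilon2$, and take
$$
y=\frac{AV}L,\qquad X=e^{(2A+b)/y},\qquad k=\Bigl\lfloor\frac{AV}{2A+b+1}\Bigr\rfloor .
$$
Thus $1/L\le y\le\frac14$, $k\ge1$ and $(XY)^k\le T$. Write $D=D(\frac12+y+it)$. Let
$f(t)=\min(1,|D|/L)$ on $[T/2,3T]$, and $f(t)=0$ elsewhere. For a gap $J$ between
consecutive distinct ordinates, define the probability density
$$
m_J(t)=\frac1{|J|}\int_J\omega_y(t-\tau)\,d\tau .
$$

Suppose that $\rho'$ satisfies \eqref{bad}, and let $J=[\gamma^-,\gamma^+]$. Then
$\beta'>\frac12$. By \eqref{arctan} and Lemma~\ref{key}, the mean of $I_y$ over $J$ is at
most $5+2y(\log2T)/V\le2A+6$. Jensen's inequality gives
$$
\int|\Theta(\tfrac12+y+it)|\,m_J(t)\,dt\ge e^{-2A-6}.
$$
The mass of $m_J$ outside $[T/2,3T]$ is $o(1)$. Inside this interval, \eqref{small} and
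$|\Theta|\le1$ give $|\Theta|\le c_2f+\frac14e^{-2A-6}+o(1)$. Hence $\int fm_J\ge c_4$
for some $c_4=c_4(\varepsilon)>0$, and by H\"older's inequality
\begin{equation}\label{detect}
\int f(t)^{2k}m_J(t)\,dt\ge c_4^{2k}.
\end{equation}

We next bound the number of such $\rho'$ belonging to a given $J$. By \eqref{bad} we have
$\beta'-\frac12\le|J|^2L$, so
$$
\theta(\rho',J)\ge\arctan\frac{|J|}{2(\beta'-\frac12)}\gg\frac1{1+|J|L}.
$$
In view of \eqref{angles}, the number is $O(1+|J|L)$. By \eqref{detect}, the number of
zeros counted in the theorem is therefore
$$
\ll c_4^{-2k}\int f(t)^{2k}\sum_J(1+|J|L)\,m_J(t)\,dt .
$$
The gaps with $|J|\ge1/L$ contribute at most $2L$ to the inner sum, since their interiors
are disjoint. If $|J|<1/L$ and $\gamma$ is the left endpoint of $J$, then
$m_J(t)\ll y/(y^2+(t-\gamma)^2)$. By \eqref{ReG} and Lemma~\ref{selberg}, these gaps
contribute $\ll\Re G(\frac12+y+it)\ll L+|D|$. Since
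$f^{2k}\cdot(L+|D|)\le2L(|D|/L)^{2k}$, Lemma~\ref{moments} shows that the number of zeros is
$$
\ll TL\Bigl(\frac{c_1k}{c_4^2y^2L^2}\Bigr)^k\le TL\Bigl(\frac{c_1}{c_4^2V}\Bigr)^k .
$$
As $k\ge(\frac12-\frac\varepsilon2)V-1$ and $V$ is large, Theorem~\ref{most} follows.

\section{Proof of Theorem~\ref{gue}}

We look for a zero of $\zeta'(s)$ between two tight clusters of zeros of $\zeta(s)$. Fix
an integer $m>4V$. Let $0<\eta<\frac15$ be a constant to be chosen, and put
$I_\pm=\pm[\eta,\frac{21}{20}\eta]$. For $t\in[T,2T]$ write $\delta=2\pi/L$ and
$u_\rho=(\gamma-t)/\delta$. Let $\mathcal E$ be the set of $t$ for which each of $I_+$
and $I_-$ contains exactly $m$ of the $u_\rho$, and $[-\frac14,\frac14]$ contains no others.

Let $N_1(t)$ and $N_2(t)$ count the tuples of distinct indices for which the $u_\rho$ lie
in $I_+^m\times I_-^m$ and in $I_+^m\times I_-^m\times[-\frac14,\frac14]$ respectively. If
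$n(t)$ is the number of $u_\rho$ in $[-\frac14,\frac14]$, then
$$
N_1-N_2=(2m+1-n)N_1\le m!^2\,\mathbf 1_{\mathcal E}.
$$
The determinants $r_n$ are Gram determinants of unit vectors, so $r_{2m+1}\le r_{2m}$. The
GUE hypothesis thus gives
$$
\liminf_{T\to\infty}\frac{|\mathcal E|}T\ge\frac1{2\,m!^2}\int_{I_+^m\times I_-^m}r_{2m}.
$$
The right side is the restriction of an entire function of $\eta$, and is positive for
$\eta>0$. So it is $\gg_m\eta^{k-1}$ for some positive integer $k=k(m)$.

Put
$$
F_t(z)=i\delta\,\frac{\zeta'}\zeta(\tfrac12+it+i\delta z),\qquad z_0=-\frac{3ki}{2\pi}.
$$
By Lemmas~\ref{selberg} and~\ref{moments}, with $y=3k/L$ and $X=e^{2/y}$, we have
$\int_T^{2T}|F_t(z_0)|^{2k}dt\ll_mT$. Hence $|F_t(z_0)|\le\eta^{-1/2}$ outside a set of
measure $O_m(\eta^kT)$. If $\eta$ is small in terms of $m$, this inequality therefore
holds on a set $\mathcal E'\subset\mathcal E\cap[T+1,2T-1]$ of measure $\gg_{m,\eta}T$.

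Let $t\in\mathcal E'$ and $|z|\le\eta/2$. By the partial fraction expansion of $G$,
\eqref{ReG} and \eqref{Stirling},
$$
F_t(z)=F_t(z_0)+\sum_\rho\Bigl(\frac1{z-u_\rho}-\frac1{z_0-u_\rho}\Bigr)+O(1),\qquad
\sum_\rho\frac1{1+u_\rho^2}\ll_m|F_t(z_0)|+1 .
$$
In the first sum, a term with $|u_\rho|>\frac14$ is $O_m(1/(1+u_\rho^2))$. Consequently
$$
F_t(z)=\sum_{u_\rho\in I_+\cup I_-}\frac1{z-u_\rho}+O_m(\eta^{-1/2}).
$$
On $|z|=\eta/2$ the last sum differs by at most $2m/(5\eta)$ from the function
$2mz/(z^2-\eta^2)$, whose modulus there is at least $4m/(5\eta)$. We fix $\eta$ so small
that the error term is less than $2m/(5\eta)$. By Rouch\'e's theorem $F_t$ then has a zero
in $|z|<\eta/2$.

Thus $\zeta'/\zeta$ has a zero $\rho'$ within $\eta\delta/2$ of $\frac12+it$. It satisfies
$|\gamma_c-\gamma'|\ge\eta\delta/2$, and at least $2m$ zeros of $\zeta(s)$ lie within
$2\eta\delta$ of it. By \eqref{atzero} we have $\beta'>\frac12$ and
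$$
\frac12\log\gamma'\ge\frac{2m(\beta'-\frac12)}{(2\eta\delta)^2}
\ge\frac m8\cdot\frac{\beta'-\frac12}{|\gamma_c-\gamma'|^2}.
$$
Since $m>4V$, this is the required inequality. Each $\rho'$ arises from a set of $t$ of
measure at most $\eta\delta$, so we obtain at least
$|\mathcal E'|/(\eta\delta)\gg_VT\log T$ such zeros. This proves Theorem~\ref{gue}.

\begin{thebibliography}{99}

\bibitem{AL} J. Arias de Reyna and J. van de Lune, {\it On the exact location of the
non-trivial zeros of Riemann's zeta function}, arXiv:1305.3844.

\bibitem{Ba} W. D. Banks, {\it The Alp\"oge--Claude proof of the Riemann hypothesis},
arXiv:2612.09198.

\bibitem{Be} B. C. Berndt, {\it The number of zeros for $\zeta^{(k)}(s)$}, J. London Math.
Soc. (2) {\bf 2} (1970), 577--580.

\bibitem{DMV} H. G. Diamond, H. L. Montgomery and U. M. A. Vorhauer, {\it Beurling primes
with large oscillation}, Math. Ann. {\bf 334} (2006), 1--36.

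\bibitem{GY} M. Z. Garaev and C. Y. Y{\i}ld{\i}r{\i}m, {\it On small distances between
ordinates of zeros of $\zeta(s)$ and $\zeta'(s)$}, Int. Math. Res. Not. (2007), Art. ID
rnm091; numbering as in arXiv:math/0610377.

\bibitem{Ge1} F. Ge, {\it Conditional estimates on small distances between ordinates of
zeros of $\zeta(s)$ and $\zeta'(s)$}, arXiv:1604.04243.

\bibitem{Ge2} F. Ge, {\it The distribution of zeros of $\zeta'(s)$ and gaps between zeros
of $\zeta(s)$}, Adv. Math. {\bf 320} (2017); numbering as in arXiv:1510.04359.

\bibitem{GG} D. A. Goldston and S. M. Gonek, {\it A note on $S(t)$ and the zeros of the
Riemann zeta-function}, Bull. London Math. Soc. {\bf 39} (2007), 482--486.

\bibitem{La} J. C. Lagarias, {\it Hilbert spaces of entire functions and Dirichlet
$L$-functions}, in: Frontiers in Number Theory, Physics, and Geometry I, Springer, 2006.

\bibitem{LM} N. Levinson and H. L. Montgomery, {\it Zeros of the derivatives of the Riemann
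zeta-function}, Acta Math. {\bf 133} (1974), 49--65.

\bibitem{Se} A. Selberg, {\it Contributions to the theory of the Riemann zeta-function},
Arch. Math. Naturvid. {\bf 48} (1946), 89--155.

\bibitem{So} K. Soundararajan, {\it The horizontal distribution of zeros of $\zeta'(s)$},
Duke Math. J. {\bf 91} (1998), 33--59.

\bibitem{T} E. C. Titchmarsh, {\it The Theory of the Riemann Zeta-Function}, 2nd ed.,
revised by D. R. Heath-Brown, Oxford, 1986.

\bibitem{Zh} Y. Zhang, {\it On the zeros of $\zeta'(s)$ near the critical line}, Duke Math.
J. {\bf 110} (2001), 555--572.

\end{thebibliography}

\end{document}
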